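\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{On the divergence of area--preserving flows:\\ a sharp logarithmic dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Statement and discussion of the results}

Let $(M,\omega)$ be a connected surface without boundary, closed or open, with an area form. All Hamiltonians below are smooth and compactly supported, and $\varphi_H^t$ is the flow of $H$. The group $\Ham_c(M,\omega)$ carries Hofer's bi--invariant metric $d$, given by
\[ \|\varphi\|=d(\id,\varphi)=\inf\Big\{\int_0^1 (\max H_t-\min H_t)\,dt \;\Big|\; \varphi_H^1=\varphi\Big\}. \]
For Hamiltonian isotopic circles we put $\delta(L,L')=\inf\{\|\varphi\| \mid \varphi(L)=L'\}$.

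We ask how fast two one--parameter subgroups can move apart. For time--independent $F$ and $G$ let
\[ r_{F,G}(t)=d(\varphi_F^t,\varphi_G^t). \]
By bi--invariance this function is subadditive, so it either grows linearly or is $o(t)$.

The case $G=0$ goes back to Polterovich and Siburg \cite{PSi}. They proved that on surfaces of infinite area $r_{F,0}$ is either linear or bounded, and asked what happens when the area is finite. Buhovsky, Feuerstein, Polterovich and Shelukhin \cite{BFPS} established the same dichotomy on the sphere. To each $F$ they attach an even function $F^*$ of the height, its \emph{symmetrization}. They show that $\varphi_F^t$ is at bounded distance from the flow of $F^*$ after a conjugation which depends on $t$.

That conjugation is harmless for $r_{F,0}$, but not for $r_{F,G}$. In this paper we find the dichotomy for arbitrary pairs on the sphere. Its threshold turns out to be logarithmic. Recall that an \emph{equator} is an embedded circle which divides $S^2$ into two discs of equal area.

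\begin{thm}[Logarithmic Dichotomy]\label{dicho}
Let $F,G\in C^\infty(S^2)$ have zero mean.
\begin{itemize}
\item If $F^*\neq G^*$ then $r_{F,G}$ grows linearly.
\item If $F^*=G^*$ then $r_{F,G}(t)=o(\log t)$.
\end{itemize}
Moreover, $\delta(E,\varphi_F^tE)=o(\log t)$ for every $F$ and every equator $E$.
\end{thm}

The first item is contained in \cite{BFPS}. In view of \cite{PSi,BFPS} one might expect ``bounded'' in place of ``$o(\log t)$''. This is false, and in fact neither of the two estimates can be improved at all.

\begin{thm}\label{sharp}
Let $M$ have finite area and finite genus, and let $\rho(t)=o(\log t)$ be a positive function. Then there are smooth time--independent Hamiltonians $F,G$ and a circle $L$ invariant under $\varphi_F^t$ such that
\[ \delta(L,\varphi_G^tL)\leq r_{F,G}(t)=o(\log t)
\qquad\text{and}\qquad
\limsup_{t\to\infty}\frac{\delta(L,\varphi_G^tL)}{\rho(t)}=\infty . \]
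If $M=S^2$ then $L$ is an equator.
\end{thm}

Thus intermediate growth occurs in the Hofer geometry of every such surface. We know of no earlier two--dimensional example. Quasi--morphisms, the usual source of lower bounds, cannot detect it: if $r_{F,G}(t)=o(t)$ then each Hofer--Lipschitz quasi--morphism is bounded on $\{\varphi_F^{-t}\varphi_G^t\}$.

Polterovich and Shelukhin \cite{PSh} recently proved that the space of equators has infinite diameter, and observed that autonomous flows move its points at a sublinear rate. Our theorems give the optimal rate, and show that such flows can have unbounded orbits. The flows of functions of the height fix an equator. Hence, for $\rho=1$, the subgroup $\{\varphi_G^t\}$ leaves every bounded neighbourhood of every conjugate of this ``maximal torus'' of $\Ham(S^2)$. In particular, the conjugation in \cite{BFPS} cannot be chosen independently of $t$, or even with bounded norm.

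Here is the plan of the proofs. In Section 2 we show that the distance between two equators is at most logarithmic in the number of their intersection points. In Section 3 we cut the flow of a polynomial of degree $D$ into at most three commuting flows, and move each of them into a hemisphere at cost $O(\log D)$. Up to time $t$, a smooth Hamiltonian can be replaced by a polynomial of degree $t^{o(1)}$. This gives Theorem \ref{dicho}.

The flows of Theorem \ref{sharp} are built in Section 4 by successive conjugations in the style of Anosov and Katok \cite{AK}. The difficulty is to prove that a strong twist along a complicated curve moves $L$ far away. In Section 5 the Strip Lemma of \cite{PSh}, applied to the link Floer theory of \cite{CHMSS}, reduces this to counting half twists in a braid group. The count is done in Section 6 by means of projection complexes \cite{BBF,BBFS}. The obstruction is planarity: cancelling the strong twist separates many weaker twists from their inverses.

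Some questions remain. We do not settle the question of \cite{PSi} on cyclic subgroups generated by time--dependent Hamiltonians. We prove the logarithmic upper bound for all pairs only on the sphere. Finally, our lower bound needs finite area, and we do not know whether $r_{F,G}$ can have intermediate growth on the infinite cylinder.

From now on the area of $M$ is normalized to be $1$.

\section{Some properties of equators}

We begin with an elementary fact about arcs in a disc.

\begin{prop}\label{sweep}
Let $\Gamma$ be a finite system of disjoint properly embedded arcs in a closed disc $B$. Let $x,y\in\partial B\setminus\Gamma$ divide $\partial B$ into arcs $\alpha_0,\alpha_1$. Then $\alpha_0$ and $\alpha_1$ are isotopic through arcs $\alpha_s\subset B$ from $x$ to $y$ with
\[ \#(\alpha_s\cap\Gamma)\leq\max\{\#(\alpha_0\cap\Gamma),\#(\alpha_1\cap\Gamma)\}. \]
\end{prop}

\begin{proof}
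Push $\alpha_0$ and $\alpha_1$ into the interior and remove innermost bigons with $\Gamma$ one at a time. In the end each of them crosses exactly those components of $\Gamma$ which separate $x$ from $y$, once each and in the same order. Two such arcs are isotopic through arcs of the same kind.
\end{proof}

The arcs $\alpha_s$ are transverse to $\Gamma$ except at the moments when a bigon disappears. If such a moment is selected below, we pass to a nearby arc and restore the enclosed area by a small change away from $\Gamma$. Corners are smoothed in the same way.

The next estimate is an analogue of the Lickorish--Hempel bound for the curve graph \cite{He}. A bound linear in $n$ was proved by Khanevsky \cite{Kh} for diameters of the disc.

\begin{prop}\label{log}
If two equators $E,E'$ meet transversally in $n$ points then $\delta(E,E')\leq 2\log n$.
\end{prop}

\begin{proof}
If $n=2$, the four lunes have areas $a,\frac12-a,a,\frac12-a$. By Moser's argument the pair is symplectomorphic to a pair of great circles. These differ by a rotation, so $\delta(E,E')\leq\frac12$.

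Let $n\geq4$. We shall find an equator which meets $E$ in two points and $E'$ in at most $2n/3$ points, transversally in both cases. Since $\frac12<2\log\frac32$, the proposition then follows by induction. For $I\subset E$ write $|I|=\#(I\cap E')$.

The arcs of $E'$ in one hemisphere form a non--crossing matching of $E\cap E'$. Call an interval $I\subset E$ \emph{saturated} if its points are matched among themselves. Its endpoints are then joined in this hemisphere by a chord disjoint from $E'$. There is a saturated interval with $n/3\leq|I|\leq 2n/3$. For $n=4$ this is clear. For $n\geq 6$, take a saturated $I$ with $|I|\geq n/3$ and $|I|$ minimal. Either its first and last points are matched, or it splits into two smaller saturated intervals. In both cases $|I|>2n/3$ would contradict minimality.

Choose such intervals $I_+,I_-$ for the two hemispheres, with four distinct endpoints. Each may be replaced by its complement. So we can arrange that $J=I_+\cap I_-$ is a non--empty interval, that $I_+\cup I_-\neq E$, and that the symmetric difference satisfies $|I_+\triangle I_-|\leq n/2$. Indeed, if the endpoints alternate on $E$ then one of the two choices of $I_-$ will do. Otherwise take $I_+$ and $I_-$ nested.

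Let $B_\pm$ be the disc between $I_\pm$ and its chord. After a slight change of a chord, the disc $B_+\cup B_-$ has area different from $\frac12$. Replacing both intervals by their complements if necessary, we assume that this area exceeds $\frac12$. On the other hand, the area of $B_+$ is less than $\frac12$. Apply Proposition \ref{sweep} to $B_-$, with $\Gamma=E'\cap B_-$ and $\alpha_0=J$. One of the circles $(\partial B_+\setminus J)\cup\alpha_s$ is an equator, and it meets $E'$ in at most
\[ \max\{|I_+|,\,|I_+\triangle I_-|\}\leq 2n/3 \]
points. If we push $\partial B_+\setminus J$ slightly into the open hemisphere beforehand, this equator meets $E$ only in $\partial J$.
\end{proof}

In the rest of this section and in the next one, $z:S^2\to[-\frac12,\frac12]$ is the height function and $E=\{z=0\}$.

\begin{prop}\label{disc}
Let $B\subset S^2$ be a smooth closed disc of area less than $\frac12$ whose boundary meets $E$ transversally in at most $n$ points, $n\geq2$. Then $\psi(B)\subset\{z>0\}$ for some $\psi$ with $\|\psi\|\leq 2\log n+1$.
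\end{prop}

\begin{proof}
The hemispheres are exchanged by a rotation of norm at most $\frac12$. So, by Proposition \ref{log}, it suffices to find an equator disjoint from $B$ which equals $E$ or meets it transversally in at most $n$ points. If $\partial B$ misses $E$, take $E$. Otherwise enlarge $B$ slightly and apply Proposition \ref{sweep} to the complementary disc, with $\alpha_1$ a short arc missing $E$. One of the circles $\alpha_1\cup\alpha_s$ is as required.
\end{proof}

\section{Decomposing flows on the sphere}

This section is devoted to the upper bounds.

\begin{thm}\label{leq}
For all $F,G\in C^\infty(S^2)$ with $F^*=G^*$ we have $r_{F,G}(t)=o(\log t)$ and $\delta(E,\varphi_F^tE)=o(\log t)$.
\end{thm}

We first recall the symmetrization. Let $P$ be a Morse function with distinct critical values. Call $H$ \emph{flat over $P$} if it is constant on the components of the levels of $P$ and locally constant near the critical levels. The regular components of levels sweep out finitely many annuli $S_i$, one for each edge of the Reeb tree. Then $H=c+\sum H_i$, where $c$ is a constant and $H_i$ is locally constant outside $S_i$. Each $H_i$ is conjugate under $\Ham(S^2)$ to a function $h_i(z)$, and one puts
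\[ H^*(z)=c+\tfrac12\sum_i\big(h_i(z)+h_i(-z)\big). \]
This is a smooth function on $S^2$. By \cite[Thm.~1.2 and Sect.~2]{BFPS}, the operation extends to all smooth $H$, with values in continuous even functions on $(-\frac12,\frac12)$, and has the following properties.\footnote{The norm in \cite{BFPS} is defined through $\max|H_t|$, so their constant $19$ becomes $38$ here.}
\begin{enumerate}
\item[(S1)] It is $\Ham(S^2)$--invariant and additive on Hamiltonians with commuting flows. It sends a function $h(z)$ to its even part.
\item[(S2)] For integers $k\geq3$ and $|z|\leq\frac12-\frac1k$ one has $|F^*(z)-G^*(z)|\leq k\max|F-G|$. If $F,G$ have zero mean then also $t\,|F^*(z)-G^*(z)|\leq k\,r_{F,G}(t)$.
\item[(S3)] If $H^*=0$ then $\|\varphi_H^t\|\leq38$ for all $t$.
\end{enumerate}
The first item of Theorem \ref{dicho} follows from (S2). The rest follows from Theorem \ref{leq}, since any two equators are at finite distance.

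\begin{prop}\label{model}
Let $P$ be a Morse function with distinct critical values whose levels meet $E$ in at most $n$ points each, $n\geq2$. Then $P$ is a uniform limit of functions $H$, flat over $P$, such that $|\nabla H|\leq|\nabla P|$ and
\[ r_{H,H^*}(t)\leq C\log n \quad\text{for all }t, \]
where $C$ is a universal constant.
\end{prop}

\begin{proof}
First let $K$ be any flat function supported in $\{z>0\}$. The corresponding $h_i$ can be chosen with support in $\{z>0\}$, and with $c=0$. So $K^*$ vanishes near $E$. Let $h=2K^*$ on $\{z<0\}$ and $h=0$ elsewhere. Then $h$ commutes with $K$ and with $K^*$, and $(K-h)^*=(h-K^*)^*=0$ by (S1). Hence (S3) gives
\begin{equation}\label{hemi}
r_{K,K^*}(t)\leq76 .
\end{equation}

Now let $Z$ be the median of $P$ \cite{EP}, that is, the component of a level set all of whose complementary components have area at most $\frac12$. It is a circle or a figure eight. Put $H=\chi\circ P$, where $\chi$ is uniformly close to the identity, $0\leq\chi'\leq1$, and $\chi$ is locally constant near $P(Z)$ and near the critical values. Then $H-H(Z)$ is a sum of at most three flat functions $K_i$ supported in disjoint discs $B_i$ of area less than $\frac12$. We may take $\partial B_i$ to be a regular level curve of $P$ transverse to $E$.

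Proposition \ref{disc} provides maps $\psi_i$ which move $B_i$ into $\{z>0\}$. Conjugation by $\psi_i$ displaces any element of the group by at most $2\|\psi_i\|$. So \eqref{hemi}, applied to $K_i\circ\psi_i^{-1}$, yields $r_{K_i,K_i^*}(t)\leq4\log n+78$. The flows of $H$ and $H^*$ are the products of the flows of the $K_i$ and of the $K_i^*$, respectively. By bi--invariance, $r_{H,H^*}(t)\leq 12\log n+234$.
\end{proof}

The estimate (S2) degenerates at the poles. There we use the following bound; compare \cite[Sect.~3.3]{BFPS}.

\begin{prop}\label{poles}
Let $H$ be flat over a Morse function with $e$ critical points, and let $0<s<\frac12$. The oscillation of $H^*$ on $[\frac12-s,\frac12]$ is at most $Ce\sqrt s\,\max|\nabla H|$, with $C$ universal.
\end{prop}

\begin{proof}
There are fewer than $e$ annuli $S_i$. Consider the oscillation of $h_i$ on $[\frac12-s,\frac12]$, or on the opposite interval. If non--zero, it is the difference of the values of $H$ on two level circles, one of which bounds a disc of area at most $s$ containing the other. Every point of such a disc lies within distance $C\sqrt s$ of its boundary.
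\end{proof}

\begin{proof}[Proof of Theorem \ref{leq}]
Truncate the expansion of $F$ in spherical harmonics at degree $D\geq 2$ and add a very small generic linear function. We get a polynomial $P$ of degree at most $D$ whose $C^1$--distance to $F$ decays faster than any power of $D$. It is Morse with distinct critical values and non--constant on $E$. Its levels meet $E$ in at most $2D$ points. It has at most $2D^3$ critical points, by B\'ezout's theorem for the system $\nabla P(x)=\lambda x$, $|x|^2=\mathrm{const}$.

Let $F_D$ be a very close approximation of $P$ given by Proposition \ref{model}, and construct $G_D$ from $G$ likewise. Their gradients are bounded independently of $D$, and
\[ \max|F-F_D|+\max|G-G_D|\leq\epsilon_D, \]
where $\epsilon_D>0$ decays faster than any power of $D$. Since $F^*=G^*$, property (S2) and Proposition \ref{poles} give
\[ \max|F_D^*-G_D^*|\leq k\epsilon_D+C'D^3k^{-1/2} \]
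for all $k\geq3$, with $C'$ depending only on $F$ and $G$. For $k=\lceil\epsilon_D^{-1/2}\rceil+2$ the right hand side again decays faster than any power of $D$.

Now compare successively the flows of $F$, $F_D$, $F_D^*$, $G_D^*$, $G_D$ and $G$. For every $N$ we obtain a constant $C_N$ such that
\[ r_{F,G}(t)\leq 2C\log(2D)+C_N\,t\,D^{-N} \]
for all $t$ and $D$, where $C$ is the universal constant of Proposition \ref{model}. Taking $D=\lceil t^{1/N}\rceil$ we get $\limsup r_{F,G}(t)/\log t\leq2C/N$, and $N$ is arbitrary. The flow of $F_D^*$ preserves $E$, so the first two comparisons give the same bound for $\delta(E,\varphi_F^tE)$.
\end{proof}

\section{Constructing flows of intermediate divergence}

Let $M$ have genus $g$. Put $\vartheta=\frac12$ if $g=0$ and $\vartheta=\frac34$ otherwise. Fix a closed disc $U\subset M$ of area $\frac9{10}$, and a circle $L$ in its interior enclosing area $\vartheta$. Choose area--preserving coordinates $(q,p)\in\mathbb{R}/\mathbb{Z}\times(-\frac1{10},\frac1{10})$ on an annulus in $U$, with $L=\{p=0\}$ and $p<0$ inside $L$.

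Let $k\geq12+4g$ be a multiple of $4$, and put $\lambda=1/(k+\frac12)$. In the annulus $A=\{|p|<1.1\lambda\}$ we choose the following objects.
\begin{enumerate}
\item Closed discs $D_\pm$ of area $\lambda$ in the bands $\{0.02\lambda<\pm p<1.08\lambda\}$.
\item An even function $f(p)$ supported in $A$, with $0\leq f\leq2\lambda$, which is constant for $|p|\leq0.01\lambda$ and has slope $\mp1$ on the band containing $D_\pm$.
\item A map $h\in\Ham_c(A)$ which exchanges $D_+$ and $D_-$.
\end{enumerate}
Put $u=\varphi_f^1$ and $v=huh^{-1}$. Both are the identity near $D_+\cup D_-$.

\begin{thm}\label{geq}
For each such $k$ there are an integer $K\geq1$ and a number $\kappa>0$ such that $\gamma=u^Kv^K$ satisfies
\[ \delta\big(L,\gamma^r u^{8Kr}\gamma^{-r}L\big)\geq\kappa r \quad\text{for all integers } r\geq1. \]
\end{thm}

The proof occupies Sections 5 and 6.

\begin{proof}[Proof of Theorem \ref{sharp}]
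We may assume $\rho\geq1$. Choose $k_1,k_2,\dots$ growing so fast that $\lambda_{j+1}\leq\lambda_j/200$, and mark the corresponding objects by the index $j$. Then $f_i$ is constant on $A_j$ for $i<j$, and $\sum\max f_j\leq1$. We shall choose integers $r_j$ and a decreasing sequence $\epsilon_j>0$, and put
\[ \Gamma_j=\gamma_1^{r_1}\cdots\gamma_j^{r_j},\qquad
F=\sum_j\epsilon_jf_j,\qquad G=\sum_j\epsilon_j\,f_j\circ\Gamma_j^{-1}, \]
with $\Gamma_0=\id$. The flow of $F$ preserves $L$, whence $\delta(L,\varphi_G^tL)\leq r_{F,G}(t)$.

Let $F_j$ and $G_j$ be the partial sums. Since $\gamma_j$ preserves $f_i$ for $i<j$, we have $G_j=F_j\circ\Gamma_j^{-1}$. Both remainders have oscillation at most $\epsilon_{j+1}$. Therefore
\begin{equation}\label{up}
r_{F,G}(t)\leq2\|\Gamma_j\|+2t\epsilon_{j+1}.
\end{equation}
At the time $t_j=8K_jr_j/\epsilon_j$,
\[ \varphi_{G_j}^{t_j}=\Gamma_{j-1}\,\varphi_{F_{j-1}}^{t_j}\big(\gamma_j^{r_j}u_j^{8K_jr_j}\gamma_j^{-r_j}\big)\,\Gamma_{j-1}^{-1}. \]
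The flow of $F_{j-1}$ acts on circles by isometries and fixes $L$. So Theorem \ref{geq} gives
\begin{equation}\label{down}
\delta(L,\varphi_G^{t_j}L)\geq\kappa_jr_j-2\|\Gamma_{j-1}\|-t_j\epsilon_{j+1}.
\end{equation}

Suppose the choices have been made up to $j-1$. The $C^j$--norms of the iterates of a diffeomorphism grow at most exponentially. Hence there is
\[ b_j\geq j\,(\|\Gamma_{j-1}\|+\|\gamma_j\|+1) \]
such that $f_j$ and $f_j\circ(\Gamma_{j-1}\gamma_j^r)^{-1}$ have $C^j$--norm at most $e^{b_jr}$ for all $r\geq1$. Put $\epsilon_j=e^{-2b_jr_j}$. Whatever $r_j$ is, the $j$--th terms of $F$ and $G$ have $C^j$--norm at most $e^{-j}$, so $F$ and $G$ will be smooth. For fixed $j$ and $r_j\to\infty$ we have $\log t_j=O(r_j)$, and thus $\rho(t_j)=o(r_j)$. So we can choose $r_j$ with
\[ \kappa_jr_j-2\|\Gamma_{j-1}\|-1\geq j\rho(t_j)
\qquad\text{and}\qquad \epsilon_j\leq1/t_{j-1}, \]
where $t_0=1$.

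Now \eqref{down} shows that $\delta(L,\varphi_G^{t_j}L)\geq j\rho(t_j)$. For $1/\epsilon_j\leq t\leq1/\epsilon_{j+1}$, inequality \eqref{up} yields
\[ r_{F,G}(t)\leq2\big(\|\Gamma_{j-1}\|+r_j\|\gamma_j\|+1\big)\leq\frac{2b_jr_j}{j}\leq\frac{\log t}{j}. \]
Hence $r_{F,G}(t)=o(\log t)$.
\end{proof}

\section{A lower bound on $\delta$ via Lagrangian links}

It suffices to prove Theorem \ref{geq} for closed $M$. Indeed, a compactly supported isotopy of an open surface lives in a compact connected subsurface of genus $g$ containing $U$. Cap this subsurface off by discs so that the total area is $1$. By Moser's theorem, the result is independent of the subsurface up to a symplectomorphism which is the identity on $U$.

Put $\eta=\lambda/(4(k+2g-1))$. Choose the following pairwise disjoint closed domains away from the closure of $A$:
\begin{itemize}
\item inside $L$, $\vartheta k-1$ discs of area $\lambda$;
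\item outside $L$, $(1-\vartheta)k-1-g$ discs of area $\lambda$, and $g$ annuli of area $\lambda-2\eta$ whose union does not separate $M$.
\end{itemize}
There is enough room. The two sides of $L$ have areas $\vartheta(k+\frac12)\lambda$ and $(1-\vartheta)(k+\frac12)\lambda$, the annulus $A$ takes $1.1\lambda$ from each, and $\frac\vartheta2\geq\frac{1-\vartheta}2>0.1$.

Let $\Lambda$ be the union of the boundaries of these domains and of $D_\pm$. It consists of $n=k+g$ circles. The remaining component of $M\setminus\Lambda$ is planar, with $n$ boundary circles and area $\lambda/2+2g\eta$. Thus every component of $M\setminus\Lambda$ has planar closure and satisfies
\[ \text{area}+2\eta\,(\text{number of boundary circles}-1)=\lambda . \]
This says that $\Lambda$ is an \emph{$\eta$--monotone link} in the sense of \cite{CHMSS}.

Mark one point on each circle of $\Lambda$. Write $[L']$ for the isotopy class of a circle $L'$ in the complement of the marked points. A \emph{half twist} is a mapping class which exchanges two marked points, in either direction, along an arbitrary embedded arc avoiding the others. The following lemma is a form of the Strip Lemma of Polterovich and Shelukhin \cite{PSh}, who state it for four circles on the sphere.

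\begin{lemma}\label{strip}
Let $L'$ be a circle Hamiltonian isotopic to $L$ and disjoint from $\Lambda$. Then $[L']=w[L]$, where $w$ is a product of at most $n\,\delta(L,L')/\eta$ half twists.
\end{lemma}

Put $e=\vartheta k$, and let $\mathcal C$ be the set of isotopy classes of circles which bound a disc with exactly $e$ marked points. Note that $n=2e$ if $g=0$, and $e<n<2e$ if $g>0$. In both cases two disjoint circles of this kind cobound an annulus without marked points. Hence \emph{any two distinct elements of $\mathcal C$ intersect essentially}. Denote by $T_c$ the Dehn twist along $c$.

\begin{lemma}\label{count}
For distinct $a,c\in\mathcal C$ there are $K\in\mathbb N$ and $\kappa'>0$ with the following property. Let $r\geq1$ and $\beta=(T_c^{2K}T_a^{2K})^r$. If $w$ is a product of $m$ half twists and
\[ wc=\beta\, T_c^{16Kr}\beta^{-1}c, \]
then $m\geq\kappa'r$.
\end{lemma}

By mirror symmetry, the lemma holds for either convention on the direction of Dehn twists.

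\begin{proof}[Proof of Theorem \ref{geq}]
The classes $c=[L]$ and $a=[h(L)]$ lie in $\mathcal C$. They are distinct, as they divide the marked points differently. The slope of $f$ passes through the values $0,1,0,-1,0$ as $p$ increases. So, with the appropriate convention, the mapping class of $u$ is $T_c^2\zeta$, where $\zeta$ is the product of the inverse twists along the two boundary circles of $A$. Since $h$ preserves $A\setminus(D_+\cup D_-)$, the class of $v$ is $T_a^2\zeta$. The element $\zeta$ fixes $a$ and $c$ and commutes with $T_a$ and $T_c$.

The circle $L'=\gamma^ru^{8Kr}\gamma^{-r}L$ is disjoint from $\Lambda$, and we have just seen that $[L']=\beta T_c^{16Kr}\beta^{-1}c$. The two lemmas give $\delta(L,L')\geq\eta\kappa'r/n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{strip}]
We follow \cite[Sects.~3 and 4]{PSh}, in three steps.

1) Let $\Delta\subset\mathrm{Sym}^n(M)$ be the diagonal, and let $\mathcal T\subset\mathrm{Sym}^n(M)\setminus\Delta$ be the torus of configurations with one point on each circle of $\Lambda$. A \emph{chord} of a Hamiltonian $H$ on $M$ is a path $\varphi_H^t(x)$, $0\leq t\leq1$, of configurations with both ends on $\mathcal T$. We use the following facts about $\eta$--monotone links on closed surfaces \cite[Sect.~6]{CHMSS}; the sign conventions are those of \cite{PSh}.

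For non--degenerate $H$, the capped chords generate a Floer complex filtered by an action $\mathcal A$, in which a cap is weighted by its area plus $\eta$ times its intersection number with $\Delta$. The homology is non--zero, and non--zero classes have finite spectral numbers. The continuation maps between $H^0$ and $H^1$ induce mutually inverse isomorphisms. They count strips $\sigma$ with boundary on $\mathcal T$ which are holomorphic near $\Delta$, so that $\sigma\cdot\Delta\geq0$. For a strip from a capped chord $\hat x$ of $H^0$ to a capped chord $\hat y$ of $H^1$, the energy identity gives, up to an arbitrarily small error,
\begin{equation}\label{energy}
\mathcal A(\hat y)\leq\mathcal A(\hat x)+n\int_0^1\max(H^1_t-H^0_t)\,dt-\eta\,\sigma\cdot\Delta .
\end{equation}

2) Let $\varphi_H^1(L)=L'$. Let $H^0$ and $H^1$ be $C^\infty$--small non--degenerate perturbations of $0$ and $H$. Let $s_0$ and $s_1$ be the spectral numbers of a non--zero class for $H^0$ and of its continuation image. The reverse continuation map shows that
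\[ s_0\leq s_1-n\int_0^1\min(H_t^1-H_t^0)\,dt . \]
Represent the class by a cycle whose action is nearly $s_0$. Its image contains a generator of action at least $s_1$, and some strip $\sigma$ joins a generator of the cycle to that one. By \eqref{energy}, again up to an arbitrarily small error,
\[ \eta\,\sigma\cdot\Delta\leq n\int_0^1(\max H_t-\min H_t)\,dt . \]
As $\sigma\cdot\Delta$ is an integer, we can achieve $\sigma\cdot\Delta\leq n\,\delta(L,L')/\eta$.

3) After a local perturbation, $\sigma$ meets $\Delta$ transversally in $\sigma\cdot\Delta$ smooth points. A meridian of the smooth part of $\Delta$ is a half twist. So the monodromy $w$ of the boundary loop of $\sigma$, joined to the marked configuration inside $\mathcal T$, is a product of $\sigma\cdot\Delta$ half twists. This loop consists of a chord of $H^1$ and of paths in a small neighbourhood of $\mathcal T$. The chord transports the class of $L$ to that of $\varphi_{H^1}^1(L)$, which is a small perturbation of $L'$. Along the other paths no point of the configuration meets $L$ or $L'$. Hence $w[L]=[L']$.
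\end{proof}

\section{A lower bound on the number of half twists}

It remains to prove Lemma \ref{count}. We record the large twists of a mapping class as a word in a free group, and measure this word by a variant of the cancellation norm of \cite{BGKM}.

Consider words whose letters are non--zero real numbers, the inverse of the letter $x$ being $-x$. They represent the elements of a free group. Take a partition of the positions of a word which is \emph{non--crossing}: there are no $i<j<i'<j'$ with $i,i'$ in one block and $j,j'$ in another. A block consisting of two letters $x,-x$ is a \emph{cancelling pair} and costs nothing. Any other block costs its number of letters plus the absolute value of their sum. Let $\nu$ be the least total cost of a non--crossing partition.

\begin{lemma}\label{norm}
The function $\nu$ is well defined on the free group, subadditive, and invariant under inversion and conjugation. Moreover, let
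\[ W=\alpha\;x_1\cdots x_s\;y\;x_1'\cdots x_s'\;\alpha', \]
where $\alpha$ and $\alpha'$ have at most one letter each, $x_i>0$, $-B\leq x_i'<0$ and $y\geq(B+1)s$. Then $\nu(W)\geq s$.
\end{lemma}

\begin{proof}
Inserting adjacent letters $x,-x$ does not increase $\nu$. When deleting such letters, merge their blocks. The partition stays non--crossing, and its cost does not increase: merging with a cancelling pair changes neither the size nor the sum of a block, and otherwise the triangle inequality applies. So $\nu$ is well defined. It is clearly subadditive and invariant under inversion and cyclic permutation, hence under conjugation.

Consider the block of $y$ in a non--crossing partition of $W$. If it contains neither $\alpha$ nor $\alpha'$, its sum is at least $y-Bs\geq s$. If it contains $\alpha$, then each $x_i$ lies either in this block or in a block contained in $\{x_1,\dots,x_s\}$. So no $x_i$ belongs to a cancelling pair, and the cost is at least $s$. The case of $\alpha'$ is symmetric.
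\end{proof}

Next we recall annular projections. Below, $C$ and $O(1)$ stand for bounds which do not depend on $K$, $r$ or $w$. Let $\mathcal P$ be the set of multicurves which intersect every element of $\mathcal C$ essentially.

\begin{lemma}\label{fixed}
Every half twist fixes an element of $\mathcal P$.
\end{lemma}

\begin{proof}
Cover the marked points by three disjoint discs. The first is a neighbourhood of the arc of the half twist, and each of the other two contains between $2$ and $e-1$ marked points. This is possible as $12\leq n\leq2e$. If $g>0$, add a fourth disc containing these three. The boundaries form a multicurve fixed by the half twist. Counting marked points shows that no element of $\mathcal C$ is disjoint from it.
\end{proof}

For $Y\in\mathcal C$, each $X\in\mathcal C\cup\mathcal P$ other than $Y$ has a non--empty projection $\pi_Y(X)$ to the arc graph of the annular cover associated with $Y$ \cite[Sect.~2.4]{MM}. For $Y\in\mathcal P$ we let $\pi_Y$ take values in a one--point space. Put $d_Y(X,Z)=\mathrm{diam}(\pi_Y(X)\cup\pi_Y(Z))$. The projections have uniformly bounded diameter and satisfy Behrstock's inequality $\min\{d_Y(X,Z),d_X(Y,Z)\}\leq C$. For fixed $X,Z$, only finitely many of the numbers $d_Y(X,Z)$ exceed $C$ (see \cite{MM,Be,BBF}).

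By \cite[Thm.~4.1 and Lemma 4.13]{BBFS}, we may therefore change the projections by a bounded amount, equivariantly under the mapping class group, so that for some $\theta$ they have diameter at most $\theta$ and satisfy
\begin{equation}\label{strong}
d_Y(X,Z)>\theta\quad\Longrightarrow\quad\pi_Z(X)=\pi_Z(Y).
\end{equation}
We keep the notation $\pi_Y$, $d_Y$ for the modified objects.

For $Y\in\mathcal C$, let $\tw_Y(X,Z)$ be the mean of the largest and the smallest algebraic intersection number of an arc of $\pi_Y(X)$ with an arc of $\pi_Y(Z)$. This quantity is antisymmetric in $X,Z$ and invariant under the mapping class group. With a suitable sign convention, \cite[Sect.~2.4]{MM} gives
\begin{equation}\label{tw}
\begin{gathered}
|\tw_Y(X,Z)|=d_Y(X,Z)+O(1),\qquad \tw_Y(X,T_Y^lX)=l+O(1),\\
\tw_Y(X,X')+\tw_Y(X',X'')+\tw_Y(X'',X)=O(1).
\end{gathered}
\end{equation}

Fix $P_0\in\mathcal P$. Fix $\Theta>2\theta$ so large that $d_Y(a,c)$ and $d_Y(P_0,c)$ are less than $\Theta/2$ whenever defined, and that $d_Y>\Theta$ implies $\tw_Y\neq0$. For $P,Q\in\mathcal P$ put
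\[ [P,Q]=\{Y\in\mathcal C\mid d_Y(P,Q)>\Theta\}. \]
We need two facts from \cite[Sect.~2]{BBFS}.
\begin{enumerate}
\item[(O1)] The finite set $[P,Q]$ is totally ordered by declaring $Y<Z$ if $d_Y(P,Z)>\theta$, or equivalently if $d_Z(Y,Q)>\theta$. Add $P$ and $Q$ as least and greatest elements. Then $X<Y<Z$ implies $d_Y(X,Z)=d_Y(P,Q)$.
\item[(O2)] If $P=X_0,X_1,\dots,X_l=Q$ and $d_{X_i}(X_{i-1},X_{i+1})>\Theta$ for $0<i<l$, then $X_1<\dots<X_{l-1}$ belong to $[P,Q]$.
\end{enumerate}
Let $W(P,Q)$ be the word with letters $\tw_Y(P,Q)$, $Y\in[P,Q]$, in this order. It is invariant under the mapping class group, and $W(Q,P)=W(P,Q)^{-1}$. The next lemma is a version of \cite[Lemma 3.6]{BBFS} which keeps track of the twisting.

\begin{lemma}\label{tripod}
$\nu\big(W(P,Q)\,W(Q,R)\,W(R,P)\big)\leq C$ for all $P,Q,R\in\mathcal P$.
\end{lemma}

\begin{proof}
Say that $Y\in[P,Q]$ \emph{belongs to the corner $P$} if $\pi_Y(Q)=\pi_Y(R)$, and similarly for the other sides and corners. Such a $Y$ also lies in $[P,R]$, carries the same letter there, and does not lie in $[Q,R]$.

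Suppose $Y<Z$ in $[P,Q]$ and $d_Z(P,R)>\theta$. By \eqref{strong}, $\pi_Z(Y)=\pi_Z(P)$. So $d_Z(Y,Q)$ and $d_Z(Y,R)$ both exceed $\theta$, and \eqref{strong} gives $\pi_Y(Q)=\pi_Y(Z)=\pi_Y(R)$. Thus $Y$ belongs to the corner $P$.

This has two consequences. First, the curves belonging to the corner $P$ form a common initial segment of $[P,Q]$ and $[P,R]$, with the same order. Second, each $Z\in[P,Q]$ satisfies $d_Z(P,R)>\theta$ or $d_Z(Q,R)>\theta$. So all its predecessors belong to $P$ or all its successors belong to $Q$. Hence at most two curves on each side belong to no corner.

After cancellation at the three corners, the cyclic word has at most six letters. A curve which survives on one side survives on every side on which it appears. On the remaining sides its twisting is at most $\Theta+O(1)$. By \eqref{tw}, the sum of the surviving letters is bounded, and we put them into a single block.
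\end{proof}

\begin{proof}[Proof of Lemma \ref{count}]
Put $\Phi(w)=\nu(W(P_0,wP_0))$. Lemma \ref{tripod} and invariance give
\[ \Phi(ww')\leq\Phi(w)+\Phi(w')+C. \]
If a half twist $\tau$ fixes $Q\in\mathcal P$ then $W(Q,\tau P_0)=W(Q,P_0)=W(P_0,Q)^{-1}$. So $\Phi(\tau)\leq C$ by Lemmas \ref{fixed} and \ref{tripod}. Therefore
\begin{equation}\label{upper}
\Phi(w)\leq2Cm
\end{equation}
for a product $w$ of $m$ half twists.

Now we compute $W(P_0,wP_0)$ from the hypothesis on $wc$. Write
\[ \beta T_c^{16Kr}\beta^{-1}=\tau_0\tau_1\cdots\tau_{4r},\qquad\tau_i=T_{c_i}^{l_i}. \]
Here $c_i=c$ for even $i$ and $c_i=a$ for odd $i$, while $l_i$ equals $2K$, $16Kr$ or $-2K$ according as $i<2r$, $i=2r$ or $i>2r$. Put $Y_i=\tau_0\cdots\tau_{i-1}c_i$, so that $Y_0=c$ and $Y_{4r}=wc$. For $0<i<4r$, the triple $(Y_{i-1},Y_i,Y_{i+1})$ is a translate of $(c_{i-1},c_i,\tau_ic_{i-1})$.

Let $X_0=P_0$, $X_{4r}=wP_0$, and $X_i=Y_i$ otherwise. The numbers $d_Y(P_0,c)$ and $d_Y(wP_0,wc)$ are less than $\Theta/2$. So \eqref{tw} yields
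\[ \tw_{X_i}(X_{i-1},X_{i+1})=l_i+O(1),\qquad0<i<4r. \]
Choose $K$ much larger than $\Theta$ and the error terms. By (O2), the curves $X_1<\dots<X_{4r-1}$ belong to $[P_0,wP_0]$. By (O1) and \eqref{strong}, $\pi_{X_i}(P_0)=\pi_{X_i}(X_{i-1})$ and $\pi_{X_i}(wP_0)=\pi_{X_i}(X_{i+1})$. Hence the letter of $X_i$ is $l_i+O(1)$.

Any other $Y\in[P_0,wP_0]$ lies between some $X_i$ and $X_{i+1}$, so $d_Y(X_i,X_{i+1})>\Theta$ by (O1). But $d_Y(Y_i,Y_{i+1})<\Theta/2$ whenever it is defined, because $\{Y_i,Y_{i+1}\}$ is a translate of $\{a,c\}$. The triangle inequality leaves two possibilities: $i=0$ and $Y=c$, or $i=4r-1$ and $Y=wc$.

Thus $W(P_0,wP_0)$ has the form considered in Lemma \ref{norm}, with $s=2r-1$, $B=3K$ and $y\geq8Kr\geq(B+1)s$. We conclude that $\Phi(w)\geq2r-1\geq r$, and \eqref{upper} gives $m\geq r/(2C)$. This proves Lemma \ref{count}, and with it Theorems \ref{geq} and \ref{sharp}.
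\end{proof}

\end{document}
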